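\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Sharp concentration for grabbing particles\\ with arbitrary numbers of arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\bf Proof:}\hskip10pt}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:}\hskip10pt}
\newcommand{\QED}{\hfill$\Box$\medskip}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Bertoin, Sidoravicius and Vares proved that the empirical distribution of the polymers formed by grabbing particles converges to a Galton-Watson law when the numbers of arms are i.i.d. We remove all assumptions on the arms and obtain a sharp non-asymptotic bound. If there are $k$ polymers, the probability that the proportion of them in any given set differs from its Galton-Watson value by $\eps$ or more is at most $C_\gamma\exp(-\gamma k\eps^2)$. This holds with a universal $C_\gamma$ if and only if $\gamma<2$. The law of one polymer is within $O(k^{-5/7})$ of the Galton-Watson law in total variation, and the exponent is optimal. Central limit theorems follow, with no extra moment condition. The main tool is a Brascamp-Lieb inequality for the trees of a random forest with prescribed degrees.
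\end{abstract}

\section{Introduction}

We study a model of polymerization introduced by Bertoin, Sidoravicius and Vares \cite{BSV}. Each of $n$ particles carries some arms. The arms act one at a time in random order, and each seizes a particle chosen uniformly among those which have not yet been seized and lie in another cluster. If there are $n-k$ arms, the process ends with a forest of $k$ trees, the polymers. Theorem 2 of \cite{BSV} treats i.i.d.\ numbers of arms with a critical or subcritical law $\mu$, conditioned on $k\geq1$. It states that the proportion of polymers with a fixed shape converges in $L^2$ to the probability of that shape for a Galton-Watson tree with reproduction law $\mu$. No rate is given.

Our aim is to show that this approximation holds for every configuration of arms, with an error controlled by $k$ alone. Let $L$ be the empirical measure of the polymers, and let $\T$ be the Galton-Watson law whose reproduction law is the empirical distribution of the arms. Our main result (Theorem \ref{T3}) is that for every $\gamma<2$ and every function $f$ on trees with values in $[0,1]$,
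$$\P(|L(f)-\T(f)|\geq\eps)\leq C_\gamma\,e^{-\gamma k\eps^2}.$$
For $k$ independent trees, Hoeffding's inequality \cite{H} would give $\gamma=2$. Here that endpoint fails. We deduce a necessary and sufficient condition for the law of large numbers. We also obtain central limit theorems for all bounded $f$, both for deterministic arms and under the exact hypotheses of \cite{BSV}. The difficulty is that $n$ may be arbitrarily large compared with $k$, that $f$ may depend on very large trees, and that no local limit theorem is available.

The closest earlier results concern particular statistics. Pavlov \cite{Pav} found limit laws for the number of trees of a given size in a conditioned Galton-Watson forest, and Khvorostyanskaya \cite{Kh} did so for a family of power-law reproduction laws. For prescribed degrees, Lei \cite{Lei1,Lei2} obtained scaling limits of forests under second moment conditions. Berzunza Ojeda, Holmgren and Janson \cite{BHJ1,BHJ2} proved limit theorems for counts of fringe subtrees, of fixed or growing shape, in a tree with prescribed degrees.

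Our method comes from another direction. Carlen, Lieb and Loss \cite{CLL} proved a Brascamp-Lieb inequality for the coordinates of a uniform permutation. It extends to fixed blocks of coordinates; see \cite{BCLM,BC,CS}. The trees of a forest are blocks of a permutation whose endpoints are stopping times, and we prove an inequality of the same kind for these blocks.

Section 2 relates the terminal state to an urn. Section 3 shows that the polymers are nearly independent, and Section 4 compares one polymer with a Galton-Watson tree. These two results are applied to the empirical measure in Section 5.

\section{The terminal state and an urn}

Let $V=\{1,\ldots,n\}$. Give the particle $v$ a number $x_v\in\Z_+$ of arms, and suppose that
$$k:=n-(x_1+\cdots+x_n)\geq1.$$
We need only one fact about the dynamics, Lemma 1 of \cite{BSV}: the terminal state $(\tau_1,\ldots,\tau_k)$ is uniform among the ordered forests of planar rooted trees on $V$ in which each $v$ has $x_v$ children.

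Let $\mathcal T$ be the set of finite unlabeled planar rooted trees. A function on $\mathcal T$ is applied to a labeled tree by forgetting the labels. If $\mu$ is a law on $\Z_+$ with mean at most $1$ and $\mu(0)>0$, we write $\T^\mu$ for the corresponding Galton-Watson law on $\mathcal T$. Put
$$\mu_x=\frac1n\sum_{v\in V}\delta_{x_v},\qquad L(f)=\frac1k\sum_{i=1}^kf(\tau_i).$$
The mean of $\mu_x$ is $1-k/n$.

A {\it word} is a sequence of distinct particles. The {\it deficit} of a word or a set $A$ is $d(A)=\sum_{v\in A}(1-x_v)$. Depth-first search identifies a labeled tree with a word of deficit $1$ whose proper prefixes have deficit at most $0$. One letter raises the deficit by at most $1$. So a word of deficit at least $m$ begins with $m$ consecutive trees, and the $i$-th ends when the deficit first equals $i$.

By the cycle lemma \cite[Section 6.1]{Pit}, a set $A$ with $d(A)\geq1$ carries $d(A)(|A|-1)!$ forests. Write $(n)_M=n(n-1)\cdots(n-M+1)$. For $r<k$ and disjoint labeled trees $t_1,\ldots,t_r$ of total size $M$, we get
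\begin{equation}\label{forest}
\P(\tau_1=t_1,\ldots,\tau_r=t_r)=\frac{k-r}{k}\,\frac{n}{n-M}\,\frac1{(n)_M}.
\end{equation}

Now let $U$ be a set of $N$ particles with $d(U)\geq m$. Order $U$ uniformly at random, and let $\theta_1,\ldots,\theta_m$ be the first $m$ trees of this word. We call them the {\it trees drawn from the urn $U$}. For disjoint trees in $U$ of total size $M$,
\begin{equation}\label{urn}
\P(\theta_1=t_1,\ldots,\theta_m=t_m)=1/(N)_M.
\end{equation}
In particular the $\theta_i$ are exchangeable, and $\E|\theta_1|\leq N/m$. The next lemma is a variant of the usual coding of marked forests; compare \cite[Section 2]{Lei2}.

\begin{lemma}\label{L1}
{\rm(i)} The index $J$ of the tree containing the particle $n$ is uniform on $\{1,\ldots,k\}$. Given $J$, the other trees are distributed as $k-1$ trees drawn from $V\setminus\{n\}$.

\noindent{\rm(ii)} The law of $\tau_1$ is within $1/k$ in total variation of that of the first tree drawn from $V$.
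\end{lemma}

\proof Prescribe $J$ and the other trees, of total size $M$. The remaining set has deficit $1$, so this event has probability $(n-M-1)!/(k(n-1)!)=1/(k(n-1)_M)$. This proves (i). For $k\geq2$, \eqref{forest} gives $\P(\tau_1=t)\geq(1-1/k)/(n)_{|t|}$ for each tree $t$ in $V$, which proves (ii). \QED

\section{Approximate independence of the polymers}

For independent trees, both inequalities below would be equalities with $p=C=1$.

\begin{theorem}\label{T1}
The following hold for all $n$ and $x_1,\ldots,x_n$ with $k\geq1$.

\noindent{\rm(i)} With $p=3000$, for all nonnegative functions $g_1,\ldots,g_k$ of a labeled tree,
$$\E\prod_{i=1}^kg_i(\tau_i)\leq\prod_{i=1}^k\big(\E\,g_i(\tau_i)^p\big)^{1/p}.$$
{\rm(ii)} For every $p>1$ and $a>0$ there is a constant $C$, depending only on $p$ and $a$, such that for every function $f$ of a labeled tree with $|f|\leq a$,
$$\E\exp\Big(\sum_{i=1}^kf(\tau_i)\Big)\leq C\big(\E\,e^{pf(\tau_1)}\big)^{k/p}.$$
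\end{theorem}

Taking $g_i=e^{\lambda f}$ in (i) and letting $\lambda\to0$, we obtain
\begin{equation}\label{var}
k\Var L(f)\leq3000\,\Var f(\tau_1).
\end{equation}

We first recall some facts about entropy on a finite probability space. Let $\psi(y)=y\log y-y+1$. The ratio
\begin{equation}\label{psi}
\frac{\psi(1+y)}{y^2}=\int_0^1\frac{1-s}{1+sy}\,ds
\end{equation}
decreases on $[-1,\infty)$. It equals $1$ at $-1$ and $1/2$ at $0$, and it exceeds $1/4$ at $1$. For $\phi\geq0$ put $\Ent\phi=\E\psi(\phi)-\psi(\E\phi)$. This functional is convex and positively homogeneous, hence subadditive, and it decreases under conditional expectation. The relative entropy of a probability $Q=\phi P$ is $H(Q|P)=\Ent\phi$, and
\begin{equation}\label{DV}
Q(g)\leq H(Q|P)+\log P(e^g),
\end{equation}
with equality when $\phi$ is proportional to $e^g$.

We use the duality of \cite{CC}. Let $P_i$ and $Q_i$ denote the laws of a variable $Y_i$ under $P$ and $Q$. Suppose that $\sum_iH(Q_i|P_i)\leq pH(Q|P)$ for all $Q$. Taking $\phi$ proportional to $\exp\sum_if_i(Y_i)$ gives
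\begin{equation}\label{dual}
\log\E\,e^{\sum_if_i(Y_i)}\leq\sum_i\Big(Q_i(f_i)-\frac1pH(Q_i|P_i)\Big)\leq\frac1p\sum_i\log\E\,e^{pf_i(Y_i)}.
\end{equation}

We reduce Theorem \ref{T1} to four lemmas. The first is a crude form of a known one-particle inequality; see \cite{BC} for sharp results.

\begin{lemma}\label{L2}
Let $B\geq2$ and $p_B=1+(B-1)/\psi(B)$, so that $p_B\leq4$ and $p_B\to1$ as $B\to\infty$. If $q$ is a law on $\{1,\ldots,B\}$ and $u$ is the uniform law, then
$$\sum_{b=1}^BH\big({\rm Bernoulli}(q_b)\,\big|\,{\rm Bernoulli}(1/B)\big)\leq p_BH(q|u).$$
Consequently, if the elements of a finite set are put independently and uniformly into $B$ boxes, with contents $U_1,\ldots,U_B$, then $\E\prod_bg_b(U_b)\leq\prod_b\|g_b(U_b)\|_{p_B}$ for all $g_b\geq0$.
\end{lemma}

\proof The sum equals $H(q|u)+\frac{B-1}B\sum_b\psi\big(B(1-q_b)/(B-1)\big)$. By \eqref{psi}, the second term is at most
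$$\frac1{B(B-1)}\sum_b(Bq_b-1)^2\leq\frac{B-1}{B\psi(B)}\sum_b\psi(Bq_b)=\frac{B-1}{\psi(B)}H(q|u).$$
For a set with one element, the last assertion is \eqref{dual}. The general case follows by integrating out the elements one at a time. \QED

In the next three lemmas, $P$ is the law of $m$ trees $\theta_1,\ldots,\theta_m$ drawn from an urn $U$ of size $N$. A subscript $i$ denotes the $i$-th marginal, and $\Sigma_j=|\theta_1|+\cdots+|\theta_j|$. We start with densities that depend only on the first half of the draws.

\begin{lemma}\label{L3}
Let $Q=\phi P$ be a probability such that $\phi$ is constant on $\{\Sigma_m>N/2\}$. For every $s\geq1$,
$$\sum_{i=1}^mH(Q_i|P_i)\leq(1+1/s)H(Q|P)+(s+1)2^{s+1}\,\E\big[\psi(\phi)\Sigma_m/N\big].$$
In particular, taking $s=1$, the left side is at most $10H(Q|P)$.
\end{lemma}

\proof By continuity we may assume $\phi>0$. For an index $i$ and a word $w$, possibly empty, let $A=A_{i,w}$ be the event that $w$ is a proper prefix of $\theta_i$. We consider only pairs with $P(A)>0$. On $A$, let $X$ be the letter of $\theta_i$ that follows $w$, and let $\beta$ be the word $\theta_1\cdots\theta_{i-1}$.

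Under $P$, given $A$ and $\beta$, the letter $X$ has the uniform law $u_\beta$ on $U\setminus(\beta\cup w)$. Given $A$ alone it has the uniform law $u$ on $U\setminus w$, by exchangeability. Let $q_\beta$ and $q$ be the corresponding conditional laws under $Q$. Revealing letters one at a time, the chain rule gives
$$H(Q|P)=\sum_{i,w}\E_Q\big[\one_AH(q_\beta|u_\beta)\big],\qquad \sum_iH(Q_i|P_i)=\sum_{i,w}Q(A)H(q|u).$$
Put $\bar u=\E_Q[u_\beta\mid A]$. By convexity of relative entropy,
\begin{equation}\label{conv}
\sum_{i,w}Q(A)H(q|\bar u)\leq H(Q|P).
\end{equation}
We claim that
\begin{equation}\label{claim}
h:=\bar u/u\leq2\qquad\hbox{and}\qquad H(\bar u|u)\leq\frac2NH\big(Q(\cdot\mid A)\,\big|\,P(\cdot\mid A)\big).
\end{equation}

If $|w|\geq N/2$, then $\phi$ is constant on $A$ and $\bar u=u$. Suppose $|w|<N/2$. We have $P(A)=1/(N)_{|w|}$, and $P(A,\beta=b)=1/(N)_{|b|+|w|}$ for each word $b$ made of $i-1$ trees in $U\setminus w$. So under $P(\cdot\mid A)$ we can realize $\beta$ as the first $i-1$ trees of a uniform ordering of $U\setminus w$. Call $\tilde P$ the law of this ordering. Let $g(\beta)$ be the density of the law of $\beta$ under $Q(\cdot\mid A)$ with respect to its law under $P(\cdot\mid A)$, and put $\tilde Q=g(\beta)\tilde P$. Since $d(U\setminus w)\geq m>i-1$, the word $\beta$ does not exhaust $U\setminus w$. Hence the last letter of the ordering has law $\bar u$ under $\tilde Q$.

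By the assumption on $\phi$, the density $g(\beta)$ is constant on $\{|\beta|+|w|>N/2\}$. It is therefore a function of the first $\lfloor N/2\rfloor-|w|$ letters. Under $\tilde Q$, given these letters, the remaining $\ell=\lceil N/2\rceil$ letters $Y_1,\ldots,Y_\ell$ are in uniform order. Thus each $Y_j$ has law $\bar u$, and $\bar u\leq1/\ell\leq2u$ on $U\setminus w$. Maclaurin's inequality gives $\tilde P(\prod_jh(Y_j))\leq u(h)^\ell=1$. So by \eqref{DV},
$$\ell H(\bar u|u)=\tilde Q\Big(\sum_j\log h(Y_j)\Big)\leq H(\tilde Q|\tilde P)\leq H\big(Q(\cdot\mid A)\,\big|\,P(\cdot\mid A)\big).$$
This proves \eqref{claim}.

Next,
$$Q(A)H\big(Q(\cdot\mid A)\,\big|\,P(\cdot\mid A)\big)=\E[\psi(\phi)\one_A]-P(A)\psi\big(Q(A)/P(A)\big)\leq\E[\psi(\phi)\one_A].$$
Since $\sum_{i,w}\one_{A_{i,w}}=\Sigma_m$, it follows that
\begin{equation}\label{sumw}
\sum_{i,w}Q(A)H(\bar u|u)\leq2\,\E[\psi(\phi)\Sigma_m/N].
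\end{equation}
Finally, \eqref{DV} yields
$$H(q|u)=H(q|\bar u)+q(\log h)\leq(1+1/s)H(q|\bar u)+s^{-1}\log u(h^{s+1}).$$
As $h\leq2$, Taylor's formula and \eqref{psi} bound the last term by
$$(s+1)2^{s-2}u((h-1)^2)\leq(s+1)2^sH(\bar u|u).$$
Multiply by $Q(A)$, sum, and use \eqref{conv} and \eqref{sumw}. \QED

We remove the restriction on $\phi$ by looking at a small random fraction of the trees.

\begin{lemma}\label{L4}
For every probability $Q=\phi P$, we have $\sum_iH(Q_i|P_i)\leq2904\,H(Q|P)$.
\end{lemma}

\proof Put $\mathcal E_i(g)=\Ent\E[g\mid\theta_i]$. Let $C_*\leq m$ be the least constant such that $\sum_i\mathcal E_i(g)\leq C_*\Ent g$ for all $g\geq0$. Write $H=H(Q|P)$. For a function $\omega$ of the trees with values in $[0,1]$, set $\phi^\omega=1+\omega(\phi-1)\geq0$. By convexity of $\psi$,
\begin{equation}\label{weight}
\Ent\phi^\omega\leq\E\psi(\phi^\omega)\leq\E[\omega\psi(\phi)].
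\end{equation}

Let $I$ contain each of $1,\ldots,m$ independently with probability $1/24$, and let $\mathsf E$ denote the average over $I$ only. Define
$$\omega_I=\Big(1-\frac2N\sum_{j\in I}|\theta_j|\Big)_+,\qquad\alpha=\mathsf E\,\omega_I,\qquad\alpha_i=\mathsf E[\omega_I\mid i\in I].$$
Then $1-\alpha\leq1/12$. Comparing $I$ with $I\cup\{i\}$ shows that $0\leq\alpha-\alpha_i\leq2|\theta_i|/N$. We have
$$\phi+2=\phi^{\alpha_i}+\phi^{1-\alpha}+\phi^{\alpha-\alpha_i}.$$
By \eqref{psi}, $3\psi(1+y/3)\geq\psi(1+y)/6$ for $y\geq-1$. With subadditivity, this gives
$$\tfrac16\mathcal E_i(\phi)\leq\mathcal E_i(\phi+2)\leq\mathcal E_i(\phi^{\alpha_i})+\mathcal E_i(\phi^{1-\alpha})+\mathcal E_i(\phi^{\alpha-\alpha_i}).$$
By \eqref{weight}, the second terms sum to at most $C_*H/12$, and the third terms to at most $2H$.

For fixed $I$, the family $(\theta_j)_{j\in I}$ is distributed as $|I|$ trees drawn from $U$. The conditional expectation of $\phi^{\omega_I}$ given this family equals $1$ when its total size exceeds $N/2$. Lemma \ref{L3} and homogeneity give $\sum_{i\in I}\mathcal E_i(\phi^{\omega_I})\leq10\Ent\phi^{\omega_I}\leq10H$. By convexity,
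$$\sum_i\mathcal E_i(\phi^{\alpha_i})\leq24\,\mathsf E\sum_{i\in I}\mathcal E_i(\phi^{\omega_I})\leq240H.$$
Since $\phi$ was arbitrary, $C_*/6\leq242+C_*/12$. \QED

To bring the exponent close to $1$, we cut the urn into short pieces and use Lemma \ref{L3} in each of them.

\begin{lemma}\label{L5}
Let $p>1$ and $|f|\leq a$, and put $S_j=f(\theta_1)+\cdots+f(\theta_j)$. Then
$$\E e^{S_m}\leq C\big(\E e^{pf(\theta_1)}\big)^{m/p},$$
where $C$ depends only on $p$ and $a$.
\end{lemma}

\proof All constants in this proof depend only on $p$ and $a$. After doubling $a$, we may assume $\E f(\theta_1)=0$. We may also assume that $m$, and hence $N$, exceeds any given constant. Put
$$r=p^{1/4},\qquad\sigma^2=\E f(\theta_1)^2,\qquad\varphi(s)=\log\E e^{sf(\theta_1)},\qquad\Lambda=\varphi(r^3)/r^3\geq0.$$
Since $\varphi''(s)$ is the variance of $f$ under a tilted law, it lies between $e^{-2a|s|}\sigma^2$ and $e^{2a|s|}\sigma^2$. From $\varphi(s)/s=\int_0^s(1-y/s)\varphi''(y)\,dy$ we get, for some $c>0$,
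\begin{equation}\label{gap}
\varphi(p)/p\geq\Lambda+c\sigma^2.
\end{equation}

{\it Step 1.} There is a constant $\delta\in(0,1/2]$ such that
\begin{equation}\label{short}
\E\big[e^{r^2(S_j-j\Lambda)};\,\Sigma_j\leq\delta N\big]\leq C\qquad(0\leq j\leq m).
\end{equation}
Indeed, choose $s\geq1$ and then $\delta$ so that $1+1/s+(s+1)2^{s+1}\delta\leq r$. If $\P(\Sigma_j\leq\delta N)>0$, apply Lemma \ref{L3} to $j$ trees, with $\phi$ proportional to $e^{r^2S_j}\one_{\{\Sigma_j\leq\delta N\}}$. As $\psi(0)=1$, we have $\E[\psi(\phi)\Sigma_j/N]\leq\delta H(Q|P)+1$. Hence $\sum_iH(Q_i|P_i)\leq rH(Q|P)+C$, and
$$\log\E\big[e^{r^2S_j};\,\Sigma_j\leq\delta N\big]=r^2Q(S_j)-H(Q|P)\leq C+\frac1r\sum_{i\leq j}\big(r^3Q_i(f)-H(Q_i|P_i)\big).$$
By \eqref{DV} this is at most $C+jr^2\Lambda$.

{\it Step 2.} For a word $w$, let $G(w)$ be the maximum of $\sum_{i\leq j}(f(t_i)-\Lambda)$ over those $0\leq j\leq m$ for which $w$ begins with $j$ trees $t_1,\ldots,t_j$ of total size at most $\delta N$. Let $W$ be the uniform ordering of $U$. We show that for integers $4\leq A\leq m$,
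\begin{equation}\label{max}
\E e^{rG(W)}\leq C(A+1)\exp(Cm\sigma^2/A).
\end{equation}

Let $\kappa=\lceil m/A\rceil$, so that $2\kappa\leq m$ and $\kappa\leq2m/A$. By exchangeability,
$$M_j=\frac{S_{2\kappa}-S_j}{2\kappa-j},\qquad0\leq j\leq\kappa,$$
is a martingale, and $\kappa M_\kappa$ has the law of $S_\kappa$. Also $R:=\max_{j\leq\kappa}|S_j|\leq4\kappa\max_{j\leq\kappa}|M_j|$. Take $z=r^2/(r-1)$. Doob's $L^2$ inequality, then Lemma \ref{L4} with \eqref{dual} and the bound on $\varphi''$, give
$$\E e^{zR}\leq4\,\E e^{4z|S_\kappa|}\leq8\exp(C\kappa\sigma^2).$$
For $0\leq\ell\leq m/\kappa$, let $R_\ell$ be the maximum of $|S_j-S_{\ell\kappa}|$ over $\ell\kappa\leq j\leq\min((\ell+1)\kappa,m)$. It is stochastically smaller than $R$. Since $\Lambda\geq0$,
$$e^{rG(W)}\leq\sum_\ell e^{r(S_{\ell\kappa}-\ell\kappa\Lambda)}\one_{\{\Sigma_{\ell\kappa}\leq\delta N\}}\,e^{rR_\ell}.$$
H\"older's inequality with exponents $r$ and $r/(r-1)$, together with \eqref{short}, yields \eqref{max}.

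{\it Step 3.} Fix $B\geq2/\delta$ with $p_B\leq r$. Put the particles of $U$ independently into $B$ boxes, and order each box uniformly to get words $W_1,\ldots,W_B$. Their concatenation $W$ is a uniform ordering of $U$, independent of their lengths. The event $\mathcal G$ that all these lengths are at most $\delta N$ has probability at least $1/2$ for large $N$.

Write $W_b=t_{b,1}\cdots t_{b,n_b}w_b$, where the $t_{b,j}$ are trees and $w_b$ does not begin with a tree. Let $D_b$ be the deficit of $W_1\cdots W_{b-1}$, and let $D_b^*$ be the largest deficit of a prefix of this word, the empty prefix included. The tree $\theta_i$ ends in $W_b$ exactly when $D_b^*<i\leq D_b+n_b$. If moreover $i>D_b^*+1$, then $\theta_i=t_{b,i-D_b}$. Therefore
$$S_m\leq aB+\sum_b\sum_{j\in I_b}f(t_{b,j}),\qquad I_b=\{1\leq j\leq n_b:\,D_b^*+1<D_b+j\leq m\}.$$
Condition on all the $w_b$ and all the unordered sets $\{t_{b,1},\ldots,t_{b,n_b}\}$. This determines $\mathcal G$ and the sets $I_b$, and leaves the trees in the boxes in independent uniform orders. So we may replace each $I_b$ by $\{1,\ldots,|I_b|\}$ without changing the conditional law of the double sum. On $\mathcal G$, the new sum is at most $m\Lambda+\sum_bG(W_b)$. Thus
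$$\tfrac12\E e^{S_m}\leq\E[e^{S_m};\mathcal G]\leq e^{aB+m\Lambda}\,\E\prod_be^{G(W_b)}\leq e^{aB+m\Lambda}\big(\E e^{rG(W_1)}\big)^{B/r}.$$
In the last step we averaged over the orders inside the boxes, and then used Lemma \ref{L2} and Jensen's inequality. Finally $G(W_1)\leq G(W)$. We conclude from \eqref{max} and \eqref{gap} by taking for $A$ a large enough constant. \QED

\proofof{Theorem \ref{T1}} We may assume $k\geq2$. Let $P$ now be the law of the terminal state, and let $Q$ be any other law on the same set. Take $J$ as in Lemma \ref{L1}, let $q$ be its law under $Q$, and let a superscript $j$ denote conditioning on $J=j$. The event $\{J=i\}$ is determined by $\tau_i$, and $P_i^j$ is the same for all $j\neq i$. The chain rule and convexity therefore give
$$H(Q_i|P_i)\leq H\big({\rm Bernoulli}(q_i)\,\big|\,{\rm Bernoulli}(1/k)\big)+\sum_jq_jH(Q_i^j|P_i^j).$$
By Lemmas \ref{L1} and \ref{L4}, $\sum_iH(Q_i^j|P_i^j)\leq2905\,H(Q^j|P^j)$. Lemma \ref{L2} and the chain rule then show that $\sum_iH(Q_i|P_i)\leq2905\,H(Q|P)$. Now (i) follows from \eqref{dual}.

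For (ii), bound $f(\tau_J)$ by $a$ and apply Lemma \ref{L5} to the other $k-1$ trees. It remains to note that $\E e^{pf(\theta_1)}\leq\frac k{k-1}\E e^{pf(\tau_1)}$, by Lemma \ref{L1}(i). \QED

\section{Comparison with a Galton-Watson tree}

We turn to the law of a single polymer. Let
$$\mathrm d(x)=\sup_{\mathcal A\subset\mathcal T}|\P(\tau_1\in\mathcal A)-\T^{\mu_x}(\mathcal A)|.$$

\begin{theorem}\label{T2}
There are universal constants $c,C>0$ such that $\mathrm d(x)\leq Ck^{-5/7}$ for every configuration $x$ with $k$ trees, and such that for every large $k$ some configuration with $k$ trees has $\mathrm d(x)\geq ck^{-5/7}$.
\end{theorem}

This is a comparison between sampling with and without replacement, up to a stopping time. For a fixed number of draws such comparisons go back to Diaconis and Freedman \cite{DF}. Lei \cite{Lei2} applied their bound after setting the large degrees aside, and we also treat large degrees separately.

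Fix an integer $\Delta\geq2$. The {\it color} of $v$ is $\min(x_v,\Delta)$, and $\nu$ denotes the empirical law of the colors. Call $v$ {\it large} if $x_v\geq\Delta$, and let $M$ be the number of large particles. A sequence of colors and an independent list of large particles define a sequence of degrees: the $j$-th occurrence of the color $\Delta$ is replaced by the number of arms of the $j$-th particle in the list. Consider the first tree coded by this sequence in three cases.
\begin{itemize}
\item[(a)] The colors are drawn from $V$ without replacement. The list is a uniform ordering of the large particles, followed by independent uniform choices.
\item[(b)] The colors are i.i.d.\ with law $\nu$. The list is as in (a).
\item[(c)] The colors are i.i.d.\ with law $\nu$. The list is i.i.d.\ uniform.
\end{itemize}
Case (a) gives the shape of the first tree $\theta_1$ drawn from $V$. Case (c) gives the law $\T^{\mu_x}$.

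\begin{lemma}\label{L6}
The laws of the trees in {\rm(a)} and {\rm(b)} are within $C\sqrt\Delta/k$ in total variation.
\end{lemma}

\proof We work in case (a). Let $\mathcal F_t$ be generated by the list and the colors $c_1,\ldots,c_t$, and let $T=\min(|\theta_1|,\lfloor n/2\rfloor)$. Then $\E T\leq n/k$ and $\P(|\theta_1|>T)\leq2/k$. So it suffices to compare the two laws on $\mathcal F_T$.

Let $\nu_t$ be the empirical law of the colors left after $t$ draws. Put $r_t=\nu_t/\nu$ and $\chi_t=\|r_t-1\|_{L^2(\nu)}$. For $t\leq n/2$ we have $r_t\leq2$. On $\mathcal F_T$, the density of (a) with respect to (b) is $Z=\prod_{t<T}r_t(c_{t+1})$. We have
$$\log Z\leq\sum_{t<T}(r_t(c_{t+1})-1)=h+Y,\qquad h=\sum_{t<T}\chi_t^2,$$
where $Y$ is the final value of a centered martingale with predictable quadratic variation $\langle Y\rangle\leq2h$. Lenglart's inequality \cite{Len} gives $\E|Y|\leq3\,\E\langle Y\rangle^{1/2}$. The total variation distance on $\mathcal F_T$ is therefore
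$$\E(1-1/Z)_+\leq\E\min(1,h+|Y|)\leq6\,\E\sqrt h.$$

Now $\nu_{t+1}-\nu_t=(\nu_t-\delta_{c_{t+1}})/(n-t-1)$. So $r_t$ is a martingale in $L^2(\nu)$, and for $t+1\leq n/2$,
$$\E\big[\|r_{t+1}-r_t\|^2_{L^2(\nu)}\mid\mathcal F_t\big]\leq\frac{\sum_cr_t(c)}{(n-t-1)^2}\leq\frac{8(\Delta+1)}{n^2}.$$
By Doob's inequality, $\E\max_{t\leq T}\chi_t^2\leq32(\Delta+1)\E T/n^2$. The Cauchy-Schwarz inequality gives
$$\E\sqrt h\leq\Big(\E T\cdot\E\max_{t\leq T}\chi_t^2\Big)^{1/2}\leq\sqrt{32(\Delta+1)}\,/k,$$
as required. \QED

\begin{lemma}\label{L7}
The laws of the trees in {\rm(b)} and {\rm(c)} are within $C(k\Delta^2)^{-1/3}$ in total variation.
\end{lemma}

\proof We may assume $M\geq1$. Let $Y$ be the number of large vertices of the tree in (c). Put $\lambda=M^{-1/2}$ and $q=1-\E e^{-\lambda Y}$. Use the same colors in (b) and (c), and couple the lists so that they agree before the first repetition in the i.i.d.\ list. The trees coincide unless there is a repetition among its first $Y$ entries. The event $\{Y\geq j\}$ is determined by the colors and the first $j-1$ entries. So the trees differ with probability at most
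$$\P(Y>\sqrt M)+\sum_{j\leq\sqrt M}\P(Y\geq j)\frac{j-1}M\leq2\,\E\min(1,\lambda Y)\leq4q.$$

The branching property gives
$$1-q=\sum_j\mu_x(j)e^{-\lambda\one_{\{j\geq\Delta\}}}(1-q)^j\geq\sum_j\mu_x(j)(1-q)^j-\lambda M/n.$$
The numbers $z_j=(1-q)^j-1+jq$ are nonnegative and nondecreasing in $j$. As $\mu_x$ has mean $1-k/n$, we deduce that
$$qk+Mz_\Delta\leq\lambda M.$$
Hence $q\leq\sqrt M/k$ and $z_\Delta\leq M^{-1/2}\leq1$. The second bound forces $\Delta q\leq2$, and then Bonferroni's inequality gives
$$z_\Delta\geq\binom\Delta2q^2-\binom\Delta3q^3\geq\Delta^2q^2/12.$$
Multiplying the resulting bounds on $q$ and $q^2$ yields $q^3\leq12/(k\Delta^2)$. \QED

\proofof{Theorem \ref{T2}} The upper bound follows from Lemmas \ref{L1}(ii), \ref{L6} and \ref{L7}, with $\Delta=\lceil2k^{4/7}\rceil$.

For the lower bound, let $D=\lceil k^{4/7}\rceil$ and $n=k+D(3D+1)/2$. Take one particle with $j$ arms for each $D<j\leq2D$, and give the others no arms. Let $\mathcal A$ be the set of trees in which two vertices have the same number $j\geq2$ of children. Then $\P(\tau_1\in\mathcal A)=0$. We show that
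\begin{equation}\label{lower}
\T^{\mu_x}(\mathcal A)\geq ck^{-5/7}.
\end{equation}

Code the Galton-Watson tree by the walk $X_t=1+\sum_{s\leq t}(\xi_s-1)$ killed at $0$, where the $\xi_s$ are i.i.d.\ with law $\mu_x$. For $\alpha=2k/D^3\leq2D^{-5/4}$,
$$\E e^{\alpha(\xi_1-1)}\geq1-\alpha k/n+\alpha^2D^3/(2n)=1.$$
Stop the submartingale $e^{\alpha X_t}$ when $X$ leaves $(0,11D^{5/4})$. The jumps are at most $2D$, so the stopped process is at most $e^{26}$. The exit is therefore upwards with probability at least $e^{-26}\alpha$, which is of order $k^{-5/7}$.

After such an exit, consider the next $\lfloor D^{3/2}\rfloor$ variables $\xi_s$. The corresponding increments of the walk have total mean at least $-D^{5/4}$ and total variance at most $3D^{5/2}$. By Kolmogorov's inequality, the walk dies during these steps with probability at most $0.03$. The number of nonzero variables among them is equivalent in probability to $\frac23\sqrt D$, and their values are independent and uniform on a set of size $D$. So two of these values coincide with probability tending to $1-e^{-2/9}>0.19$. This proves \eqref{lower}. \QED

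\section{Concentration and fluctuations of the empirical measure}

We can now state the main result.

\begin{theorem}\label{T3}
For every $\gamma<2$ there is a constant $C_\gamma$ such that, for all $n$ and $x_1,\ldots,x_n$ with $k\geq1$, all $f:\mathcal T\to[0,1]$ and all $\eps>0$,
$$\P\big(|L(f)-\T^{\mu_x}(f)|\geq\eps\big)\leq C_\gamma\,e^{-\gamma k\eps^2}.$$
In particular $\E|L(f)-\T^{\mu_x}(f)|^2\leq C/k$ for a universal $C$. No such constant $C_\gamma$ exists for $\gamma\geq2$.
\end{theorem}

\proof Let $p>1$ and $0<y\leq1$. Apply Theorem \ref{T1}(ii) to $\pm(4y/p)(f-\E f(\tau_1))$. Hoeffding's lemma and Markov's inequality give
$$\P(|L(f)-\E f(\tau_1)|\geq y)\leq C(p)\,e^{-2ky^2/p}.$$
With $C(p)\geq1$, this holds for all $y\geq0$. Take $y=(\eps-\mathrm d(x))_+$, so that $y^2\geq\eps^2/p-\mathrm d(x)^2/(p-1)$. By Theorem \ref{T2}, $k\,\mathrm d(x)^2$ is bounded. This proves the inequality with $\gamma=2/p^2$.

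To exclude $\gamma=2$, take $x$, $n$ and $\mathcal A$ as in \eqref{lower}, and put $\beta=\T^{\mu_x}(\mathcal A)$. Add $\ell$ particles with one arm each, which does not change $k$, and call the new configuration $x'$. The {\it stem} of a tree is the chain of vertices with exactly one child that starts at its root; it may be empty. Let $f$ be the indicator that a tree is not in $\mathcal A$ and that its stem has an even number of vertices.

The terminal state for $x'$ is obtained from that for $x$ by inserting a chain just before each of the $n$ vertices. The lengths of the chains form a uniform composition of $\ell$ into $n$ nonnegative parts. No tree lies in $\mathcal A$. Since $k<n$, the parities of the $k$ stems tend to independent fair bits as $\ell\to\infty$. So $kL(f)$ converges in law to the binomial distribution with parameters $k$ and $1/2$.

The Galton-Watson tree for $\mu_{x'}$ is obtained in the same way from that for $\mu_x$, with independent geometric lengths whose mean tends to infinity. So $\T^{\mu_{x'}}(f)\to(1-\beta)/2$. Take $\eps=k^{-1/4}+\beta/4$. For $k$ large and then $\ell$ large, Stirling's formula gives
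$$\P\big(L(f)-\T^{\mu_{x'}}(f)\geq\eps\big)\geq\P\big(L(f)\geq\tfrac12+k^{-1/4}\big)\geq c'k^{-1/2}e^{-2\sqrt k}.$$
On the other hand $2k\eps^2\geq2\sqrt k+\beta k^{3/4}\geq2\sqrt k+ck^{1/28}$. Letting $k\to\infty$ shows that $C_2$ cannot exist. \QED

Theorem \ref{T3} may be applied conditionally on the arms, so their joint law is irrelevant. For a sequence of systems with $n$ particles, write $k(n)$, $\mu_n$ and $L_n$ for $k$, $\mu_x$ and $L$.

\begin{corollary}\label{C1}
Let the numbers of arms be arbitrary random variables with $k(n)\geq1$. Let $\mu$ have mean at most $1$, with $0<\mu(0)<1$. Then $\|L_n-\T^\mu\|_{\rm TV}\to0$ in probability if and only if $k(n)\to\infty$ and $\mu_n(j)\to\mu(j)$ for every $j$, both in probability.
\end{corollary}

\proof Under these conditions, Theorem \ref{T3} gives $L_n(t)\to\T^\mu(t)$ in probability for each $t\in\mathcal T$, and Scheff\'e's lemma applies. Conversely, $L_n$ has at most $k(n)$ atoms whereas $\T^\mu$ has infinitely many, so convergence forces $k(n)\to\infty$. Theorem \ref{T3}, applied to the indicator that the root has $j$ children, then gives $\mu_n(j)\to\mu(j)$. \QED

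We next identify the fluctuations. Let $|t|_j$ be the number of vertices of $t$ with $j$ children. Put $v_\mu(f)=\T^\mu(f^2)-\T^\mu(f)^2$ and, when $f$ has finite support or $\mu$ is subcritical,
$$\Gamma_\mu(f)=\sum_{j:\,\mu(j)>0}\frac1{\mu(j)}\Big(\sum_{t\in\mathcal T}\T^\mu(t)f(t)\big(|t|_j-\mu(j)|t|\big)\Big)^2.$$

\begin{theorem}\label{T4}
Let $\mu$ have mean at most $1$, with $\mu(0)>0$, and let $f$ be a bounded function on $\mathcal T$.

\noindent{\rm(i)} Suppose that the arms are deterministic, and that $k(n)\to\infty$, $k(n)/n\to\rho$ and $\mu_n\to\mu$ pointwise. Then, in law and with all moments,
$$\sqrt{k(n)}\,\big(L_n(f)-\T^{\mu_n}(f)\big)\longrightarrow\mathcal N\big(0,\,v_\mu(f)-\rho\,\Gamma_\mu(f)\big),$$
where the term $\rho\,\Gamma_\mu(f)$ is omitted if $\rho=0$.

\noindent{\rm(ii)} Suppose that the numbers of arms are i.i.d.\ with law $\mu$. Then, in law under ${\bf P}_n=\P(\cdot\mid k(n)\geq1)$,
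$$\sqrt{k(n)}\,\big(L_n(f)-\T^\mu(f)\big)\longrightarrow\mathcal N\big(0,v_\mu(f)\big).$$
All moments converge if $f$ has finite support.
\end{theorem}

In particular, Theorem 2 of \cite{BSV} sharpens to
$${\bf E}_n\big[k(n)\,|L_n(t)-\T^\mu(t)|^2\big]\longrightarrow\T^\mu(t)(1-\T^\mu(t)).$$
For finitely supported $f$ we use factorial moments of order $\sqrt k$. This idea is due to Gao and Wormald \cite{GW}, and was applied to fringe trees in \cite{BHJ1}. Theorems \ref{T1} and \ref{T2} then allow us to pass to all bounded $f$.

\medskip
\proofof{(i)} Write $k=k(n)$, $\T_n=\T^{\mu_n}$ and $n_j=n\mu_n(j)$. Let $\mathcal S$ be a finite subset of the support of $\T^\mu$. Suppose first that $f\geq0$ vanishes outside $\mathcal S$, and put $g=e^{f/\sqrt k}-1$.

For $t_1,\ldots,t_r\in\mathcal S$, write the probability that the first $r$ trees have these shapes as $W\prod_i\T_n(t_i)$. Let $M=\sum_i|t_i|$ and $M_j=\sum_i|t_i|_j$. If $r<k$ and $M<n$, then \eqref{forest} gives
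$$W=\frac{k-r}k\,\frac n{n-M}\,\frac{n^M}{(n)_M}\prod_j\frac{(n_j)_{M_j}}{n_j^{M_j}}\leq(M+1)e^M.$$
Otherwise $W=0$, unless $r=k$ and $M=n$, in which case $W\leq ne^n$. So $W\leq e^{2M}$ always. Expanding $\prod_i(1+g(\tau_i))$ and using exchangeability, we get
$$\E e^{\sqrt kL_n(f)}=(1+\T_n(g))^k\,\hat\E W.$$
Under $\hat\E$, the trees $t_1,\ldots,t_r$ come from $k$ independent trials. Each trial produces $t$ with probability $g(t)\T_n(t)/(1+\T_n(g))$, and nothing otherwise.

The number $r$ is binomial with mean $O(\sqrt k)$, and $M=O(r)$. For a large constant $b$, it follows that
$$\hat\E[W;\,r>b\sqrt k]\leq e^{-b\sqrt k}\,\hat\E e^{2M+r}\to0.$$
Uniformly on $\{r\leq b\sqrt k\}$,
$$\log W=\frac{M^2}{2n}-\sum_j\frac{M_j^2}{2n_j}+o(1)=O(1),$$
where $j$ runs over the degrees that occur in $\mathcal S$. The number of copies of $t$, divided by $\sqrt k$, tends in probability to $f(t)\T^\mu(t)$. Hence $\hat\E W\to\exp(-\rho\,\Gamma_\mu(f)/2)$. Also
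$$k\log(1+\T_n(g))=\sqrt k\,\T_n(f)+v_\mu(f)/2+o(1).$$
So the Laplace transform of the vector $\sqrt k\,(L_n(t)-\T_n(t))_{t\in\mathcal S}$ converges to the required Gaussian one on the positive orthant. By Theorem \ref{T3} these vectors are uniformly sub-Gaussian. Their limit points thus have entire Laplace transforms, which are determined by their values on the orthant. This proves (i) for every real $f$ supported on $\mathcal S$.

For general $f$ with $|f|\leq1$, let $f'=f\one_{\mathcal S^c}$. By \eqref{var} and Theorem \ref{T2},
$$\limsup_nk\,\E|L_n(f')-\T_n(f')|^2\leq3000\,\T^\mu(\mathcal S^c),$$
which tends to $0$ as $\mathcal S$ increases to the support of $\T^\mu$.

It remains to check that the limiting variance is continuous on $L^2(\T^\mu)$. This is clear if $\rho=0$. If $\rho>0$, the mean of $\mu$ is at most $1-\rho$ by Fatou's lemma, so $|t|$ has mean at most $1/\rho$ under $\T^\mu$. For a finitely supported sequence $(a_j)$, the variable $\sum_ja_j(|t|_j-\mu(j)|t|)$ is a centered random walk stopped at time $|t|$. By Wald's identity its second moment is at most $\rho^{-1}\sum_j\mu(j)a_j^2$. The Cauchy-Schwarz inequality and optimization over $(a_j)$ give $\rho\,\Gamma_\mu(f)\leq\T^\mu(f^2)$, so this quadratic form is continuous. Finally, the moments converge by Theorem \ref{T3}. \QED

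\proofof{(ii)} Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with law $\mu$, the first $n$ being the numbers of arms, and write $k=k(n)$. Feige \cite{Fe} proved that a sum of independent nonnegative variables, each of mean at most $1$, is strictly less than its mean plus $1$ with probability at least $1/13$. Applying this to $\xi_1+\cdots+\xi_{n-1}$ gives $\P(k\geq1)\geq\mu(0)/13$. So ${\bf P}_n$ has a bounded density with respect to $\P$. In ${\bf P}_n$-probability we therefore have $\mu_n\to\mu$ and $k/n\to\rho:=1-\E\xi_1$. Moreover $k\to\infty$ in ${\bf P}_n$-probability, by Lemma 2 of \cite{BSV}.

Suppose that $f$ has finite support. Then $\T^{\mu_n}(f)$ is a polynomial in finitely many $\mu_n(j)$, so $\sqrt n\,(\T^{\mu_n}(f)-\T^\mu(f))$ has bounded moments of every order. If $\rho=0$, the term $\sqrt k\,(\T^{\mu_n}(f)-\T^\mu(f))$ tends to $0$. If $\rho>0$, then $\P(k\geq1)\to1$, and by the delta method this term tends in law to $\mathcal N(0,\rho\,\Gamma_\mu(f))$. Apply (i) conditionally on the arms, along subsequences on which its hypotheses hold almost surely. The two Gaussian limits are independent, and their variances add up to $v_\mu(f)$. The moments converge by Theorem \ref{T3}.

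Now let $|f|\leq1$ and $f'=f\one_{\mathcal S^c}$, with $\mathcal S$ finite. It suffices to prove that for each $\eta>0$,
\begin{equation}\label{rest}
\limsup_n{\bf P}_n\big(\sqrt k\,|L_n(f')-\T^\mu(f')|>\eta\big)\longrightarrow0\qquad\hbox{as }\T^\mu(\mathcal S^c)\to0.
\end{equation}
By \eqref{var}, the conditional variance of $\sqrt kL_n(f')$ given the arms is at most $3000\,\P(\tau_1\notin\mathcal S\mid\xi)$. This tends in probability to $3000\,\T^\mu(\mathcal S^c)$. So we may replace $L_n(f')$ in \eqref{rest} by its conditional mean.

Let $\vartheta_1,\vartheta_2,\ldots$ be the independent Galton-Watson trees coded by $\xi_1,\xi_2,\ldots$. Put
$$\delta=\E\min(|\vartheta_1|/n,1)\to0,\qquad r=\lfloor n\delta^{1/3}\rfloor.$$
If $k\geq j\geq1$, then $\sum_{i\leq j}\min(|\vartheta_i|/n,1)\leq1$. The exponential Markov inequality gives $\P(k\geq j)\leq e^{1-j\delta/2}$, so $k\delta$ is tight under ${\bf P}_n$.

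Let $X=f'(\vartheta_1)\one_{\{|\vartheta_1|\leq r\}}$ and $Y=\one_{\{|\vartheta_1|>r\}}$. Let $\bar X$ and $\bar Y$ be their averages over all permutations of $\xi_1,\ldots,\xi_n$. For large $n$, Markov's inequality gives $\E\bar Y\leq\delta^{2/3}$. By Lemma \ref{L1}(ii), on $\{k\geq1\}$,
$$\big|\E[L_n(f')\mid\xi]-\T^\mu(f')\big|\leq|\bar X-\E\bar X|+2/k+\bar Y+\delta^{2/3}.$$
After multiplication by $\sqrt k$, the last three terms tend to $0$ in probability. Thus \eqref{rest} will follow from
\begin{equation}\label{sym}
\Var\bar X\leq6\delta\,\T^\mu(\mathcal S^c).
\end{equation}

We prove this by an argument of Schramm and Steif \cite{SS}. Let $(\mathcal F_t)$ be the filtration of the $\xi_t$, and let $T=\min(|\vartheta_1|,r)$. Then $X$ is $\mathcal F_T$-measurable and $\E T\leq n\delta$. Let $h_\ell=\sum_{|A|=\ell}h_A$ be the part of degree $\ell\geq1$ in the Hoeffding decomposition of $\bar X$. By symmetry its terms all have the same norm. Given $\mathcal F_T$, the terms with $A\subset(T,n]$ are centered, and each is orthogonal to all the other terms. Hence
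$$\E[h_\ell^2\mid\mathcal F_T]\geq\E[h_\ell\mid\mathcal F_T]^2+(1-\ell T/n)\E h_\ell^2,$$
and so $\|\E[h_\ell\mid\mathcal F_T]\|_2^2\leq\ell\delta\|h_\ell\|_2^2$. For $h_+=\sum_{\ell\geq3}h_\ell$, conditioning on $\mathcal F_r\supset\mathcal F_T$ keeps only the terms with $A\subset[1,r]$. This gives $\|\E[h_+\mid\mathcal F_T]\|_2^2\leq(r/n)^3\|h_+\|_2^2\leq\delta\|h_+\|_2^2$. Each $h\in\{h_1,h_2,h_+\}$ is symmetric, so
$$\|h\|_2^2=\E[Xh]\leq\|X\|_2\,\|\E[h\mid\mathcal F_T]\|_2\leq\sqrt{2\delta}\,\|X\|_2\|h\|_2.$$
Since $\E X^2\leq\T^\mu(\mathcal S^c)$, we obtain \eqref{sym}. \QED

Corollary \ref{C1} also covers i.i.d.\ arms with a supercritical law $\mu$ such that $\mu(0)>0$. Condition on $k(n)\geq k_n$, where $k_n\to\infty$ and $k_n/n\to c\in[0,1)$. Choose $\lambda>0$ so that the probability $\tilde\mu(j)=e^{-\lambda j}\mu(j)/z$ has mean $1-c$. By Cram\'er's theorem, $\P(k(n)\geq k_n)=z^ne^{\lambda(1-c)n+o(n)}$. A change of measure gives
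$$\P\big(k(n)\geq k_n,\ |\mu_n(j)-\tilde\mu(j)|>\eps\big)\leq2z^ne^{\lambda(n-k_n)}e^{-2n\eps^2}.$$
So $\mu_n\to\tilde\mu$, and hence $L_n\to\T^{\tilde\mu}$, in conditional probability. For $c>0$ this was indicated without proof in \cite{BSV}. We see that it is enough for $k_n$ to tend to infinity, however slowly.

We close by comparing Theorem \ref{T1}(i) with its counterpart for fixed disjoint blocks of a permutation, which holds with $p=2$ \cite{CLL,BCLM}. For forests $p\geq2$ is necessary: take $x=(1,0,0)$, and let $g_1$ and $g_2$ be the indicators of sizes $1$ and $2$. We have not determined whether $p=2$ is sufficient. The value of this constant has no effect on the exponents in Theorems \ref{T2} and \ref{T3}.

\end{document}
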